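\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{condition}[thm]{Condition}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}
\title{Radicals and relations in maximal pro-$p$ Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Min\'a\v{c}, Rogelstad and T\^an excluded four families of relations $x^{p^lu}s$ from the minimal presentations of maximal pro-$p$ Galois groups. We give one short proof for all four families, using only Kummer theory for cyclic extensions of degree $p$. It rests on the observation that $L^\times/F^\times$ is $p$-divisible, where $F$ is the base field and $L$ is the field fixed by the generators other than $x$.
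\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a field containing a primitive $p$-th root of unity, and let $G_F(p)$ be the Galois group of its maximal $p$-extension. A basic problem in Galois theory is to decide which relations can hold among a minimal set of generators of $G_F(p)$. For $p$-adic fields it was solved by Demushkin \cite{De}, Serre \cite{Se} and Labute \cite{Lab}. In that case, for odd $p$, there is one defining relation, of the shape
\begin{equation}
\label{eq:1}
x_1^{p^l}[x_1,x_2]\cdots[x_{n-1},x_n].
\end{equation}
Building on Rogelstad's thesis \cite[Chapter 5]{Ro}, Min\'a\v{c}, Rogelstad and T\^an \cite{MRT} proved that for odd $p$ the similar word
\begin{equation}
\label{eq:2}
x_1^{p^l}[x_2,x_3]\cdots[x_{n-1},x_n]
\end{equation}
is never a relation in a minimal presentation of $G_F(p)$. More generally, their Main Theorem excludes four families of relations $x^{p^lu}s$, with $p\nmid u$, among generators $x$ and $y_i$ ($i\in I$).

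The idea of \cite{MRT}, which we keep, is to test the relation on a radical that is moved by $x$ and fixed by every $y_i$. In that paper the radical comes from Galois cohomology with cyclotomic coefficients, by way of Labute's result on prescribing crossed homomorphisms \cite[Proposition 6]{Lab}. The four families are then treated one at a time. These arguments use a presentation of $\Gal(F(\zeta_{p^m},\sqrt[p^m]{a})/F)$, the theory of powerful $p$-groups, and case distinctions on the roots of unity in $F$ and on the action of $x$ on roots of unity. Efrat and Quadrelli \cite[Section 8]{EQ} obtained closely related restrictions from their theory of Kummerian pairs, again through Labute's proposition. For later uses of this cohomological method see \cite{Qu} and \cite{BQ}. In another direction, Snopce and Tanushevski \cite{ST} showed that an inclusion between the Frattini subgroups of two closed subgroups of $G_F(p)$ forces an inclusion between the subgroups themselves (with $\sqrt{-1}\in F$ if $p=2$). The third of the four families can also be excluded by their theorem.

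Our proof works in the fixed field $L$ of the $y_i$. Kummer theory provides a $p$-th root $\beta\in L$ of an element of $F$ such that $x(\beta)=\zeta_p\beta$. It also shows that $L^\times/F^\times$ is $p$-divisible. So, up to a factor from $F$, we have $\beta=\alpha^{p^l}$ with $\alpha\in L$. We then check that
\[
x^{p^l}(\alpha)=\zeta_p\alpha \quad\text{and}\quad s(\alpha)=\alpha
\]
for every $s$ in any of the four families. No cohomology or structure theory of $p$-groups is involved, and we never need the degree or the Galois group of the splitting field of $\alpha$. The set $I$ may be infinite.

In Section 2 we prove three lemmas on radicals. In Section 3 we combine them to exclude a single larger family of relations (Theorem~\ref{thm:radical}), and we read off the Main Theorem of \cite{MRT}.

\medskip
\noindent{\bf Notation and convention}

Throughout, $p$ is a prime, $\mu_q$ is the group of $q$-th roots of unity, and $\zeta_q$ is a primitive $q$-th root of unity. We write $[g,h]=ghg^{-1}h^{-1}$. Subgroups of pro-$p$ groups are generated in the topological sense. The $p$-descending central series of a pro-$p$ group $S$ is given by
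\[
S^{(1)}=S,\qquad S^{(n+1)}=(S^{(n)})^p[S^{(n)},S].
\]
We make the same assumption on the base field as \cite{MRT}.

\begin{condition}
\label{cond}
We have $\zeta_p\in F$, and also $\zeta_4\in F$ when $p=2$.
\end{condition}

Let $F(p)$ be the compositum of the finite Galois $p$-extensions of $F$, so that $G_F(p)=\Gal(F(p)/F)$. We fix a minimal presentation
\[
1\longrightarrow R\longrightarrow S\stackrel{\pi}{\longrightarrow} G_F(p)\longrightarrow 1.
\]
Here $S$ is the free pro-$p$ group on $X=\{x\}\sqcup\{y_i\mid i\in I\}$, and minimality means that $R\subseteq S^{(2)}$. The group $S$ acts on $F(p)$ through $\pi$, with $R$ acting trivially. We let $T$ be the closed subgroup generated by the $y_i$, and $L\subseteq F(p)$ the fixed field of $T$.

\section{Some lemmas on radicals}
We need two standard facts.
\begin{enumerate}
\item[(K1)] \emph{Every element of $F(p)$ has a $p$-th root in $F(p)$.} Indeed, the element lies in a finite Galois $p$-extension of $F$, and adjoining the $p$-th roots of all its conjugates gives another such extension. In particular $\mu_{p^n}\subseteq F(p)$ for all $n$.
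\item[(K2)] \emph{Every continuous homomorphism $S\to\mu_p$ has the form $g\mapsto g(\beta)/\beta$ for some $\beta\in F(p)^\times$ with $\beta^p\in F$.} Indeed, the homomorphism factors through $G_F(p)$ because $R\subseteq S^{(2)}$, and every cyclic extension of $F$ of degree $p$ is generated by a $p$-th root of an element of $F$ \cite[Chapter VI, Theorem 6.2]{Lan}.
\end{enumerate}

The first lemma takes over the role that \cite[Proposition 6]{Lab} has in \cite{MRT} and \cite{EQ}.

\begin{lem}
\label{lem:divisible}
Every element of $L^\times/F^\times$ is a $p$-th power.
\end{lem}
\begin{proof}
Let $b\in L^\times$, and write $b=\gamma^p$ with $\gamma\in F(p)$ by (K1). Then $t\mapsto t(\gamma)/\gamma$ is a continuous homomorphism $T\to\mu_p$. Extend it to $S$ by composing with the retraction $S\to T$ given by $x\mapsto 1$ and $y_i\mapsto y_i$. By (K2) there is $\beta$ with $\beta^p\in F^\times$ and $t(\beta)/\beta=t(\gamma)/\gamma$ for all $t\in T$. Hence $\gamma/\beta\in L$, and $b=\beta^p(\gamma/\beta)^p$.
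\end{proof}

The second lemma moves an exponent $p$ from a field element to an automorphism. The computation is of the kind familiar from proofs of the Artin--Schreier theorem \cite{AS}.

\begin{lem}
\label{lem:exponent}
Let $g\in S$ and $\gamma\in F(p)^\times$. If $g(\gamma^p)=\zeta_p\gamma^p$, then $g^p(\gamma)=\zeta_p\gamma$.
\end{lem}
\begin{proof}
Put $\xi=g(\gamma)/\gamma$. Then $\xi^p=\zeta_p\in F$, so $g(\xi)=\omega\xi$ with $\omega\in\mu_p$. Therefore
\[
g^p(\gamma)/\gamma=\xi\, g(\xi)\cdots g^{p-1}(\xi)=\zeta_p\,\omega^{p(p-1)/2}.
\]
If $p$ is odd, the exponent of $\omega$ is divisible by $p$. If $p=2$, then $\xi=\pm\zeta_4\in F$ and so $\omega=1$.
\end{proof}

For $n\geq 0$, consider the $S$-stable set
\[
A_n=\{\gamma\in F(p)^\times\mid \gamma^{p^n}\in F\}.
\]
The third lemma is a form of the bound in \cite[Proposition 2.5(2)]{MRT}, which is proved there by means of powerful groups. It is needed only for part (4) of the Main Theorem.

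\begin{lem}
\label{lem:series}
The group $S^{(n+1)}$ acts trivially on $A_n$.
\end{lem}
\begin{proof}
We use induction on $n$, starting from $A_0=F^\times$. Let $n\geq1$, $g\in S^{(n)}$, $h\in S$ and $\gamma\in A_n$. We have $h(\gamma)=\xi\gamma$ with $\xi\in\mu_{p^n}$. Since $\mu_p\subseteq F$, both $\xi$ and $\gamma^p$ lie in $A_{n-1}$, and so $g$ fixes them. In particular $g(\gamma)=\omega\gamma$ with $\omega\in\mu_p$. Hence
\[
g^p(\gamma)=\gamma\quad\text{and}\quad gh(\gamma)=\xi\omega\gamma=hg(\gamma).
\]
Thus the kernel of the action of $S$ on $A_n$, which is closed, contains the generators $g^p$ and $[g,h]$ of $S^{(n+1)}$.
\end{proof}

\section{Relations in maximal pro-$p$ Galois groups}
Fix an integer $l\geq 1$ and put $q=p^{l+1}$. Let $N$ be the closed normal subgroup of $S$ generated by $S^{(l+2)}$ and $[T,T]$, together with $[S,S]$ in case $\mu_q\subseteq F$.

\begin{thm}
\label{thm:radical}
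There is an element $\alpha\in F(p)^\times$ such that
\[
(x^{p^lu}s)(\alpha)=\zeta_p^u\alpha\quad\text{for all $u\in\Z$ and all $s\in NT$}.
\]
In particular, $x^{p^lu}s\notin R$ whenever $p\nmid u$ and $s\in NT$.
\end{thm}
\begin{proof}
Apply (K2) to the homomorphism given by $x\mapsto\zeta_p$ and $y_i\mapsto1$. We obtain $\beta\in L^\times$ with $\beta^p\in F$ and $x(\beta)=\zeta_p\beta$. By Lemma~\ref{lem:divisible}, used $l$ times, there is $\alpha\in L^\times$ with $\alpha^{p^l}\in\beta F^\times$. Then $\alpha^q\in F$ and $x(\alpha^{p^l})=\zeta_p\alpha^{p^l}$. By Lemma~\ref{lem:exponent}, used for $g=x,x^p,\ldots,x^{p^{l-1}}$ in turn,
\[
x^{p^l}(\alpha)=\zeta_p\alpha.
\]

Since $T$ fixes $\alpha$, it remains to show that $N$ does. The group $S$ permutes the set $\mu_q\alpha$ of $q$-th roots of $\alpha^q$. The kernel $K$ of this action is a closed normal subgroup of $S$, and it contains the generators of $N$:
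\begin{itemize}
\item $S^{(l+2)}\subseteq K$ by Lemma~\ref{lem:series}, because $\mu_q\alpha\subseteq A_{l+1}$.
\item $[T,T]\subseteq K$, because $T$ fixes $\alpha$ and ${\rm Aut}(\mu_q)$ is abelian.
\item $[S,S]\subseteq K$ if $\mu_q\subseteq F$, because each $g\in S$ then acts on $\mu_q\alpha$ as multiplication by $g(\alpha)/\alpha$.
\end{itemize}
Hence $N\subseteq K$, and $N$ fixes $\alpha$.
\end{proof}

\begin{rmk}
The hypothesis $\zeta_4\in F$ for $p=2$ entered only through Lemma~\ref{lem:exponent}, applied to powers of $x$. It is therefore enough to assume that $x$ fixes $\zeta_4$. Some such assumption is necessary, as the relation $x^2$ for $F=\mathbb{R}$ shows.
\end{rmk}

We recall some terminology from \cite{MRT}. A \emph{commutator expression} for $s\in[S,S]$ is a factorization $s=c_1\cdots c_k$ in which each $c_j$ is an iterated commutator, bracketed in any way, of two or more letters from $X\sqcup X^{-1}$. A commutator $[v,w]$ of two letters \emph{appears} in the expression if it is one of the brackets of some $c_j$.

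\begin{mainthm}[Min\'a\v{c}--Rogelstad--T\^an]
Let $F$ satisfy Condition~\ref{cond}, let $S/R$ be a minimal presentation of $G_F(p)$ on generators $X=\{x\}\sqcup\{y_i\mid i\in I\}$, and let $T$ be the closed subgroup of $S$ generated by the $y_i$. Let $l\geq1$ and $u$ be integers with $p\nmid u$. Then $x^{p^lu}s\notin R$ in each of the following cases.
\begin{enumerate}
\item $s\in[S,S]T$, and $\zeta_{p^m}\in F$ for some $m>l$.
\item $s\in[S,S]$ has a commutator expression such that $v\neq x^{\pm1}$ and $w\neq x^{\pm1}$ for every commutator $[v,w]$ of two letters that appears in it.
\item $s\in T$.
\item $s\in[T,T](S^{(l+2)}\cap[S,S])$.
\end{enumerate}
\end{mainthm}
\begin{proof}
By Theorem~\ref{thm:radical} it suffices to see that $s\in NT$. This is clear in cases (3) and (4). In case (1) we have $\mu_q\subseteq F$, and so $[S,S]\subseteq N$. In case (2), each $c_j$ has an innermost bracket $[v,w]$ of two letters, which by hypothesis lies in $[T,T]\subseteq N$. Since $N$ is normal, a commutator with one entry in $N$ lies in $N$. Hence every $c_j$ lies in $N$, and so does $s$.
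\end{proof}

\begin{rmk}
Theorem~\ref{thm:radical} also allows the four cases to be mixed, and it shows that the intersection with $[S,S]$ in (4) can be dropped. For example, it excludes the relation $x^p[[y_1,y_2],x]\,y_1^p$ for every $F$ satisfying Condition~\ref{cond}. Here $s$ is of none of the types (2), (3), (4), and (1) applies only when $\zeta_{p^2}\in F$.
\end{rmk}

\begin{thebibliography}{MRT}

\bibitem[AS]{AS} E. Artin and O. Schreier, {\it Eine Kennzeichnung der reell abgeschlossenen K\"orper}, Abh. Math. Sem. Univ. Hamburg 5 (1927), 225--231.

\bibitem[BQ]{BQ} S. Blumer and C. Quadrelli, {\it Variations of Demushkin groups that are not absolute Galois groups}, arXiv:2603.15464.

\bibitem[De]{De} S. P. Demushkin, {\it The group of a maximal $p$-extension of a local field} (Russian), Izv. Akad. Nauk SSSR Ser. Mat. 25 (1961), 329--346.

\bibitem[EQ]{EQ} I. Efrat and C. Quadrelli, {\it The Kummerian property and maximal pro-$p$ Galois groups}, J. Algebra 525 (2019), 284--310; arXiv:1707.07018.

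\bibitem[Lab]{Lab} J. P. Labute, {\it Classification of Demushkin groups}, Canad. J. Math. 19 (1967), 106--132.

\bibitem[Lan]{Lan} S. Lang, {\it Algebra}, revised third edition, Graduate Texts in Mathematics 211, Springer, 2002.

\bibitem[MRT]{MRT} J. Min\'a\v{c}, M. Rogelstad and N. D. T\^an, {\it Relations in the maximal pro-$p$ quotients of absolute Galois groups}, Trans. Amer. Math. Soc. 373 (2020), 2499--2524; arXiv:1808.01705.

\bibitem[Qu]{Qu} C. Quadrelli, {\it Chasing maximal pro-$p$ Galois groups via 1-cyclotomicity}, arXiv:2106.00335.

\bibitem[Ro]{Ro} M. Rogelstad, {\it Combinatorial techniques in the Galois theory of $p$-extensions}, Ph.D. thesis, Western University, 2015.

\bibitem[Se]{Se} J.-P. Serre, {\it Structure de certains pro-$p$-groupes}, S\'eminaire Bourbaki 1962/63, expos\'e no.~252.

\bibitem[ST]{ST} I. Snopce and S. Tanushevski, {\it Frattini-injectivity and maximal pro-$p$ Galois groups}, arXiv:2009.09297.

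\end{thebibliography}
\end{document}
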